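# A short proof of the optimal ratio for online unbounded knapsack with removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehnen, Güven and Stocker proved that the best deterministic competitive ratio for online unbounded knapsack with removal is $S_\infty=1+\frac12+\frac16+\frac1{42}+\cdots\approx1.691$. We give a self-contained proof consisting of two short lemmas and an example. The first lemma bounds the ratio of their algorithm by an induction that deletes one item. The second shows that the algorithm is optimal without using the value of its ratio. The same lemmas give the exact ratio $dS_\infty$ for $d$-dimensional weights.

## 1. The theorem

An *instance* $I$ is a finite nonempty sequence of items $(w,v)$, each with a weight $w\in(0,1]$ and a value $v>0$. For a multiset $A$ of items, $w(A)$ and $v(A)$ denote its total weight and value. Let $\mathrm{OPT}(I)$ be the largest value of a multiset of items of $I$ with weight at most 1.

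An online algorithm sees the items one at a time, without knowing when the sequence ends. At each step it may add any number of copies of the current item to its knapsack and then discard any items, so that the remaining weight is at most 1. Its final value is $\mathrm{ALG}(I)$.

The algorithm **Focus** of [1] holds $\lfloor 1/w\rfloor$ copies of a single item. It switches to the current item whenever this increases its value. Its final value is therefore
$$F(I)=\max_{(w,v)\in I} v\lfloor 1/w\rfloor .$$

For a positive integer $m$, put
$$m^+=m(m+1),\qquad S(m)=\frac1m+\frac1{m^+}+\frac1{m^{++}}+\cdots .$$
The series converges because $m^+\ge 2m$. By definition,
$$\frac1m=\frac1{m+1}+\frac1{m^+},\qquad S(m)=\frac1m+S(m^+). \tag{1}$$

Set $S_\infty=S(1)$. Its denominators $1,2,6,42,1806,\dots$ are one less than the terms of Sylvester's sequence, so this is the constant of [1]. The first five terms sum to $509/301<1.69103$, and the rest sum to at most $2/(1806\cdot1807)<10^{-6}$. Hence $S_\infty<1.69104$.

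**Theorem** ([1, Theorems 2 and 3]).

1. *Every instance satisfies $\mathrm{OPT}(I)\le S_\infty F(I)$.*
2. *Let $c\ge1$ and $\alpha\ge0$. If a deterministic online algorithm satisfies $\mathrm{OPT}(I)\le c\,\mathrm{ALG}(I)+\alpha$ on every instance, then $c\ge S_\infty$.*

Thus the optimal deterministic competitive ratio is exactly $S_\infty$, whether or not an additive constant is allowed. This is the main result of [1]. We do not treat that paper's separate results on the proportional case $v=w$.

## 2. Previous proofs and what is new

**The original proof.** The theorem is due to Gehnen, Güven and Stocker [1], extending a conference paper of Gehnen and Stocker [2].

Their upper bound uses four preparatory lemmas. It introduces approximations $T_N$ to $S_\infty$ and proves inequalities for them by backward induction. A second induction, inside a proof by contradiction, extracts a chain of densest items from an optimal solution. Finally $N$ tends to infinity.

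Their lower bound offers an item of weight 1, followed by rounds of Sylvester items with geometrically growing values. It uses five linked parameters.

**A shorter route through older work.** Part 1 also follows from the classical harmonic inequality
$$\sum_i w_i\le1\quad\Longrightarrow\quad\sum_i\frac1{\lfloor1/w_i\rfloor}\le S_\infty .$$
This goes back to the bin packing analyses of Baker and Coffman [3] and Lee and Lee [4]. Kohli and Krishnamurti [5] obtained the same constant for an offline knapsack heuristic whose first step is Focus; see also [6, Appendix A].

Sharma [7] gives a simplified proof for a more general family of truncated harmonic functions. Its core groups the weights into classes by $\lfloor1/w\rfloor$ and finds the longest initial segment of the classes $1,2,6,42,\dots$ that occurs in a solution. It then sums over that chain and estimates the remainder. This core, together with the adversary of [1], is the simplest earlier route to the theorem that I know.

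**What is new.** The proof below simplifies both halves of that route.

- **The upper bound needs no chain.** We prove a statement for every capacity $1/m$, which reproduces itself when one item is deleted. This removes the size classes, the choice of densest items or of a longest initial segment, and the sums along the chain. There is also no truncation or passage to a limit.
- **The online lower bound needs no Sylvester numbers.** We show that every guarantee of every deterministic algorithm is also a guarantee of Focus. The argument has one integer parameter, and the additive constant disappears in the same step. It then suffices to evaluate Focus on an explicit example. This general principle is not stated in [1], and it also applies to other packing constraints (Section 4).

**What is borrowed.** The two estimates in Lemma 1 are the classical ones, and unrolling the induction recovers the chain argument. The saving comes from the choice of induction statement. Varying the capacity in harmonic bounds also appears in work of Csirik and Woeginger [8]. The idea of a blocking item followed by slowly growing values is from [1], and the extremal example is the standard one. No result from these papers is assumed below.

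## 3. The proof

For $\lambda>0$, let $\lambda I$ denote $I$ with every value multiplied by $\lambda$. This multiplies both $\mathrm{OPT}$ and $F$ by $\lambda$.

**Lemma 1.** *Let $m$ be a positive integer, and let $A$ be a finite multiset of items, each satisfying $v\lfloor1/w\rfloor\le1$. If $w(A)\le1/m$, then $v(A)\le S(m)$.*

*Proof.* We use induction on $|A|$, for all $m$ at once.

Suppose some item weighs more than $1/(m+1)$. It weighs at most $1/m$, so its value is at most $1/m$. By (1), the other items together weigh at most $1/m^+$. By induction,
$$v(A)\le \frac1m+S(m^+)=S(m).$$

Otherwise every item has $w\le1/(m+1)$, and hence $v\le1/(m+1)$. This case includes $A=\emptyset$. From $v(1/w-1)\le v\lfloor 1/w\rfloor\le1$ we get $v\le(1+v)w$. Summing over $A$ gives
$$v(A)\le\Bigl(1+\frac1{m+1}\Bigr)w(A)\le\frac1m+\frac1{m^+}\le S(m).\qquad\blacksquare$$

**Lemma 2 (Focus is optimal).** *Let $c\ge1$ and $\alpha\ge0$. If some deterministic online algorithm satisfies $\mathrm{OPT}\le c\,\mathrm{ALG}+\alpha$ on every instance, then $\mathrm{OPT}(I)\le c\,F(I)$ for every instance $I$.*

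*Proof.* Fix $I$ and a positive integer $N$. Offer the algorithm the item $(1,\,N\cdot\mathrm{OPT}(I))$, followed by the blocks
$$(N+1)I,\quad(N+2)I,\quad(N+3)I,\quad\dots$$
Every nonempty finite prefix is an instance, and the optima of these prefixes are unbounded. So at the end of some step the algorithm must hold an item other than the first. Stop at the earliest such step, say in block $(j+1)I$, where $j\ge N$.

The first item fits with nothing else, so the knapsack now contains only copies of the current item. Its value is at most $(j+1)F(I)$. The optimum of the prefix is at least $j\,\mathrm{OPT}(I)$: use the first item if $j=N$, and the completed block $jI$ otherwise. Hence
$$j\,\mathrm{OPT}(I)\le c\,(j+1)F(I)+\alpha .$$
Dividing by $j\ge N$ gives $\mathrm{OPT}(I)\le cF(I)+(cF(I)+\alpha)/N$. Let $N\to\infty$. $\blacksquare$

**Proof of the theorem.** For part 1, scale the values so that $F(I)=1$, and apply Lemma 1 with $m=1$ to an optimal multiset.

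For part 2, let $m$ run through the first $n$ terms of $1,2,6,42,\dots$. For each such $m$, take one item of value $1/m$ and weight slightly greater than $1/(m+1)$. The sum of the numbers $1/(m+1)=1/m-1/m^+$ telescopes to less than 1, so we can choose the weights to have sum at most 1. Call this instance $I_n$.

At most $m$ copies of the item of value $1/m$ fit, so $F(I_n)\le1$. All $n$ items fit together, so Lemma 2 gives
$$c\ \ge\ \mathrm{OPT}(I_n)\ \ge\ \underbrace{1+\tfrac12+\tfrac16+\cdots}_{n\text{ terms}} .$$
Since $n$ is arbitrary, $c\ge S_\infty$. $\blacksquare$

## 4. A by-product

This section is not needed for the theorem.

Lemma 2 does no arithmetic with weights. It uses only that $F(I)$ is the best value obtainable from copies of one item, and that some permitted weight fits alone but with nothing else. Focus is therefore an optimal deterministic algorithm for every set of permitted weights that contains 1. The same reasoning applies to vector weights.

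**Corollary.** *Suppose that weights are nonzero vectors in $[0,1]^d$, and that a multiset fits when its total weight is at most 1 in every coordinate. Then the optimal deterministic competitive ratio is exactly $dS_\infty$.*

*Proof.* The largest number of copies of an item that fit is $\lfloor1/\|w\|_\infty\rfloor$. Define Focus and $F$ using this number.

For the upper bound, scale so that $F(I)=1$. Split an optimal multiset into $d$ groups by assigning each item to a coordinate in which its weight is largest. Within each group the numbers $\|w\|_\infty$ sum to at most 1. By Lemma 1, each group has value at most $S_\infty$, so $\mathrm{OPT}(I)\le dS_\infty$.

For the lower bound, the proof of Lemma 2 holds verbatim when the first item has weight $(1,\dots,1)$. Apply it to the instance consisting of one copy of $I_n$ on each coordinate axis. This instance has $F\le1$, and all its items fit together. Their total value tends to $dS_\infty$ as $n\to\infty$. $\blacksquare$
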